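\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\spec}{spec}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\jap}[1]{\langle#1\rangle}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}
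\theoremstyle{remark}
\newtheorem{example}[theorem]{\bf Example}

\begin{document}

\title[Number and growth of Hankel eigenfunctions]{The exact number and the optimal growth of eigenfunctions of positive Hankel operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a positive Hankel operator on the half-line with the kernel function $h$. We study all solutions of the integral equation $Hf=Ef$, $E\not=0$, with no restriction on their growth. They form a space of dimension at most two, which is trivial for $\Re E\leq0$. If $H$ is bounded and not trace class, then for every $E$ with $\Re E>0$ the dimension equals the number of endpoints of the half-line at which $h$ is not integrable. We prove a Shnol theorem in which the critical rate of growth is given by the harmonic measure of the spectrum, and show that this rate is attained for every compact spectrum. We also determine exactly which monotone weights are admissible in the converse of Shnol's theorem.
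\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The Hankel equation}
Let $\mu\not=0$ be a positive measure on $\bbR_+=(0,\infty)$ such that
\[
h(t)=\int_0^\infty \ee^{-t\lambda}\dd\mu(\lambda)<\infty,\quad t>0.
\]
The integral kernel $h(t+s)$ defines a positive self-adjoint \emph{Hankel operator} $H=H_\mu$ in $L^2(\bbR_+)$; see Section~\ref{sec:laplace}. This operator is bounded precisely when $\mu$ is a \emph{Carleson measure}, i.e. $\mu((0,a])\leq Ca$ for all $a>0$.

For $E\in\bbC\setminus\{0\}$, let $\calN(E)$ be the space of all measurable functions $f$ such that
\begin{equation}
\int_0^\infty h(t+s)f(s)\dd s=Ef(t),\quad t>0,
\label{eq:hankel}
\end{equation}
the integral being absolutely convergent. Our aim is to find the dimension of $\calN(E)$ and to relate the growth of its elements to the spectrum of $H$.

\subsection{Known results}
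Equation \eqref{eq:hankel} was studied by Pushnitski \cite{Pu} as a counterpart of the one-dimensional Schr\"odinger equation. As in \cite{Pu}, for $0<\eps<\frac12$ we write $f\in\calB_\eps$ if
\[
\abs{f(t)}\leq Ct^{-\frac12}\ee^{\eps\abs{\log t}},\quad t>0,
\]
and we put $\calB_0=\bigcap_\eps\calB_\eps$.

\begin{proposition}\cite[Theorem~1.7]{Pu}\label{prp:Pu}
Let $H$ be bounded and let $E>0$.
\begin{enumerate}[\rm (i)]
\item If $\calN(E)\cap\calB_0\not=\{0\}$, then $E\in\spec(H)$.
\item $\calN(E)\cap\calB_0\not=\{0\}$ for spectrally almost every $E$.
\item $\dim(\calN(E)\cap\calB_0)\leq2$.
\end{enumerate}
\end{proposition}

Part (i) is a version of Shnol's theorem \cite{Shnol}. Part (ii) is its converse, called the BGK theory in \cite[Section~C.5]{Simon}; in \cite{Pu} it is obtained with the bound $\abs{f(t)}\leq Ct^{-1/2}(1+\abs{\log t})$. Part (iii) reflects the theorem of Megretski\u{\i}, Peller and Treil \cite{MPT}, by which the spectral multiplicity $\mathfrak m(E)$ of $H$ on $\bbR_+$ is at most two. We shall bring each of the three parts to an optimal form.

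\subsection{Three definitions}
Let $\Pi=\{z:\Re z>0\}$ and let $K\subset[0,\infty)$ be closed. For $E\in\Pi\setminus K$, denote by $\omega_K(E)$ the harmonic measure of $K\cap\Pi$ at $E$ relative to $\Pi\setminus K$. This is the probability that Brownian motion started at $E$ meets $K$ before the imaginary axis. For $E\in K$ put $\omega_K(E)=1$. We set
\[
\boxed{\gamma_K(E)=\tfrac12\bigl(1-\omega_K(E)\bigr),\quad E\in\Pi.}
\]
Note that $0<\gamma_K(E)\leq\frac12$ for $E\notin K$.

A \emph{weight} is a non-decreasing function $\rho:[0,\infty)\to[1,\infty)$.

Finally, $d\in\{0,1,2\}$ is the number of divergent integrals among
\[
\int_0^1h(t)\dd t,\qquad\int_1^\infty h(t)\dd t.
\]
Thus $d=0$ if and only if $H$ is trace class.

\subsection{Main results}

\begin{theorem}\label{thm:main}
Let $H\not=0$ be a positive Hankel operator, not necessarily bounded, and let $K=\spec(H)\cup\{0\}$.
\begin{enumerate}[\rm (i)]
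\item
If $\calN(E)\cap\calB_\eps\not=\{0\}$, then $\Re E>0$ and $\gamma_K(E)\leq\eps$.
\item
Let $H$ be bounded and let $\rho$ be a weight with $\int_0^\infty\rho(x)^{-2}\dd x<\infty$. Then for spectrally almost every $E>0$ there are $\mathfrak m(E)$ linearly independent $f\in\calN(E)$ with
\[
\abs{f(t)}\leq C_Et^{-\frac12}\rho(\abs{\log t}),\quad t>0.
\]
\item
We have $\dim\calN(E)\leq2$ for all $E\not=0$, and $\calN(E)=\{0\}$ if $\Re E\leq0$. If $H$ is bounded and $\Re E>0$, then
\[
\boxed{\dim\calN(E)=d,}
\]
with one exception: if $d=0$ and $E$ is an eigenvalue of $H$, then $\calN(E)$ is the corresponding one-dimensional eigenspace.
\end{enumerate}
\end{theorem}

Neither (i) nor (ii) can be improved.

\begin{theorem}\label{thm:sharp}
\begin{enumerate}[\rm (i)]
\item
Let $K\subset[0,\infty)$ be compact, with $0\in K$ and $K\not=\{0\}$. There is a positive Hankel operator with the spectrum $K$ such that for all $E\in\Pi\setminus K$ and all $\eps\in(0,\frac12)$,
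\[
\calN(E)\cap\calB_\eps\not=\{0\}\quad\Longleftrightarrow\quad\gamma_K(E)\leq\eps.
\]
\item
Let $\rho$ be a weight with $\int_0^\infty\rho(x)^{-2}\dd x=\infty$. There is a bounded positive Hankel operator $H\not=0$ such that for spectrally almost every $E>0$, every non-zero $f\in\calN(E)$ satisfies
\[
\limsup_{t\to\infty}\frac{t^{\frac12}\abs{f(t)}}{\rho(\log t)}=\infty.
\]
\end{enumerate}
\end{theorem}

The spectrum of any non-zero bounded positive Hankel operator is a set of the kind allowed in Theorem~\ref{thm:sharp}(i). For the weights $(1+x)^\beta$, the converse of Shnol's theorem thus holds for all bounded positive Hankel operators if and only if $\beta>\frac12$.

Boundedness cannot be dropped from Theorem~\ref{thm:main}(ii) or from the formula $\dim\calN(E)=d$. Indeed, for $h(t)=t^{-1/3}$ we have $\calN(E)=\{0\}$ for all $E\not=0$; see Example~\ref{exa:cube}.

\begin{example}
For $K=[0,M]$, conformal mapping gives $\gamma_K(M\sec\pi\kappa)=\Re\kappa$, where $0\leq\Re\kappa<\frac12$. Since $\gamma_K$ decreases as $K$ grows, a non-zero solution in $\calB_\eps$ with $E>0$ can exist only if $E\leq\norm{H}\sec\pi\eps$. Equality holds for the Carleman operator, $h(t)=1/t$, with the solutions $t^{-\frac12\pm\eps}$.
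\end{example}

\begin{example}
Let $H$ be compact. Then $K$ is countable and $\gamma_K=\frac12$ outside $K$. So a non-zero solution in any class $\calB_\eps$ exists only when $E$ is an eigenvalue. Nevertheless, unless $H$ is trace class, \eqref{eq:hankel} has non-zero solutions for all $E\in\Pi$.
\end{example}

\subsection{The energy identity and related work}
Pastur and Pushnitski \cite{PaPu} point to the lack of a Cauchy problem as a basic obstacle in the theory of Hankel operators. We use the following substitute. Every $f\in\calN(E)$, with the Laplace transform $F$, satisfies
\begin{equation}
\boxed{
\Bigl\lvert\int_0^\infty f(t)\cos t\,\dd t\Bigr\rvert^2+\Bigl\lvert\int_0^\infty f(t)\sin t\,\dd t\Bigr\rvert^2
=\frac{2\Re E}{\abs{E}^2}\int_0^\infty\frac{\lambda\abs{F(\lambda)}^2}{1+\lambda^2}\dd\mu(\lambda).}
\label{eq:energy}
\end{equation}
The two improper integrals on the left serve as Cauchy data. This identity is a positive definite relative of the rank-two Lyapunov equations of \cite{MPT,Pu}. Behind it is the known positivity of the anti-L\"owner kernel of $\lambda/(1+\lambda^2)$, see \cite{Aud}.

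As in \cite{Pu}, Shnol's theorem is proved in weighted spaces. Bounds obtained from approximation on the spectrum go back to \cite{DMS}. Potential-theoretic lower bounds for solutions are known for orthogonal polynomials \cite{ST} and for Schr\"odinger operators \cite{EL}. Theorem~\ref{thm:main}(ii) is a routine refinement of the BGK argument; the new point is that its condition on $\rho$ is necessary. Theorem~\ref{thm:sharp} depends on the solution of the inverse spectral problem by Pushnitski and Treil \cite{PT}. Its proof also borrows the use of Jensen's inequality from Alpan \cite{Alpan}, nested quadratic maps from Goncharov \cite{Gon}, and a category argument in the style of Simon \cite{Simon95}.

\subsection{The structure of the paper}
Section~\ref{sec:b} contains the proof of \eqref{eq:energy} and of the bound $\dim\calN(E)\leq2$. The three parts of Theorem~\ref{thm:main} are proved in Sections~\ref{sec:c}--\ref{sec:e}, and the two parts of Theorem~\ref{thm:sharp} in Sections~\ref{sec:f} and \ref{sec:g}.

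\section{Notation and preliminaries}\label{sec:b}

\subsection{The Laplace transform}\label{sec:laplace}
Inner products are linear in the first argument, and integrals without limits are over $\bbR_+$. We write
\[
\calL f(\lambda)=\int\ee^{-t\lambda}f(t)\dd t,\quad
\calL_\mu V(t)=\int\ee^{-t\lambda}V(\lambda)\dd\mu(\lambda),\quad
w(\lambda)=\frac{\lambda}{1+\lambda^2}.
\]

\begin{proposition}[{\cite{PT0}, see also \cite[Theorem~4.1]{PT}}]
Let $L$ be the operator $\calL$ from $L^2(\bbR_+)$ to $L^2(\mu)$ on its maximal domain. Then $L$ is closed and densely defined, $L^*$ is the operator $\calL_\mu$ on its maximal domain, and $\Ker L^*=\{0\}$.
\end{proposition}

By definition, $H=L^*L$. The operator $G=G_\mu=LL^*$ in $L^2(\mu)$ is unitarily equivalent to the restriction of $H$ to $(\Ker H)^\perp$. If $\mu$ is Carleson or finite, then by Fubini's theorem
\[
GV(z)=\int\frac{V(\lambda)}{\lambda+z}\dd\mu(\lambda),\quad V\in\Dom G.
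\]

\subsection{Elementary properties of solutions}
Let $f\in\calN(E)$. Since $h$ is positive and decreases to zero, absolute convergence in \eqref{eq:hankel} shows that $f\in L^1(0,1)$, that $f$ is bounded on $(1,\infty)$, and that $f(t)\to0$ as $t\to\infty$. Hence $\calL\abs{f}(\lambda)\leq C(1+1/\lambda)$. Put $F=\calL f$. By Fubini's theorem,
\begin{equation}
Ef=\calL_\mu F,\qquad\int\ee^{-t\lambda}\abs{F}\dd\mu<\infty\quad\text{for all }t>0.
\label{eq:basic}
\end{equation}
In particular, if $F=0$ $\mu$-a.e., then $f=0$.

Let $\phi(\lambda)=\ee^{-\tau\lambda}(1-\ee^{-T\lambda})^k$, where $\tau,T>0$ and $k\geq1$ is an integer. Then $\phi\,\calL\abs{f}\leq C\ee^{-\tau\lambda}$, and Fubini's theorem gives
\begin{equation}
\int\phi\abs{F}^2\dd\mu=E\int f_\phi\overline{f}\,\dd s,
\label{eq:diff}
\end{equation}
where
\[
f_\phi(s)=\frac1E\calL_\mu(\phi F)(s)=\sum_{j=0}^k(-1)^j\binom kjf(s+\tau+jT).
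\]
If $f\in L^2(\bbR_+)$, take $k=1$ and let $\tau\to0$, $T\to\infty$. We get $F\in L^2(\mu)$. By \eqref{eq:basic}, \emph{every non-zero $f\in\calN(E)\cap L^2(\bbR_+)$ is an eigenvector of $H$.}

\begin{example}\label{exa:cube}
Let $h(t)=t^{-1/3}$ and $f\in\calN(E)$. For $t\leq1$ we have $h(t+s)\leq t^{-1/3}h(1+s)$, and so $\abs{f(t)}\leq Ct^{-1/3}$. For $t\geq1$, \eqref{eq:basic} gives $\abs{f'(t)}\leq C/t$, whence
\[
\abs{f(t)}^2\leq C\int_t^\infty s^{-1}\abs{f(s)}\dd s\leq Ct^{-2/3}\int_1^\infty s^{-1/3}\abs{f(s)}\dd s\leq Ct^{-2/3}.
\]
Therefore $\int\abs{f}^2\leq C\int t^{-1/3}\abs{f}<\infty$. The dilations $f(ct)$ belong to $\calN(c^{-2/3}E)$. A self-adjoint operator in $L^2(\bbR_+)$ has only countably many eigenvalues, so $f=0$.
\end{example}

\subsection{The energy identity}

\begin{lemma}\label{lma:energy}
Suppose that $\int\ee^{-t\lambda}\abs{V}\dd\mu<\infty$ for all $t>0$ and that $\varphi=\calL_\mu V$ is integrable on $(0,1)$. Put
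\[
\Phi=\calL\varphi,\qquad u=\calL_\mu(wV),\qquad v=\calL_\mu\bigl(V/(1+\lambda^2)\bigr).
\]
Then $u,v$ extend continuously to $t=0$, $u\in L^1\cap L^\infty$, and
\begin{gather}
\lambda\Phi(\lambda)=u(0)\lambda+v(0)-(1+\lambda^2)\calL u(\lambda),\quad\lambda>0.
\label{eq:en1}
\end{gather}
The limit below exists, and
\begin{gather}
2\Re\lim_{\delta\to0_+}\int\ee^{-\delta\lambda}wV\overline{\Phi}\,\dd\mu=\abs{u(0)}^2+\abs{v(0)}^2.
\label{eq:en2}
\end{gather}
\end{lemma}
\begin{proof}
The functions $\varphi,u,v$ tend to zero at infinity and satisfy
\begin{equation}
u'=v-\varphi,\qquad v'=-u.
\label{eq:ode}
\end{equation}
As $\varphi\in L^1(0,1)$, the solution of this linear system is continuous up to $t=0$. Also $\int_1^\infty\abs{u}\dd t\leq\int\ee^{-\lambda}\abs{V}\dd\mu<\infty$. Applying $\calL$ to \eqref{eq:ode} and eliminating $\calL v$, we obtain \eqref{eq:en1}.

Since $w\,\calL\abs{\varphi}$ is bounded, Fubini's theorem gives
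\[
\int\ee^{-\delta\lambda}wV\overline{\Phi}\,\dd\mu=\int u(t+\delta)\overline{\varphi(t)}\dd t.
\]
Here $\varphi\in L^1+L^\infty$, while $u(\cdot+\delta)\to u$ both in $L^1$ and uniformly. So the right side tends to $\int u\overline{\varphi}$. Finally, $(\abs{u}^2+\abs{v}^2)'=-2\Re(u\overline{\varphi})$ by \eqref{eq:ode}, and integration gives \eqref{eq:en2}.
\end{proof}

\begin{lemma}\label{lma:two}
For $f\in\calN(E)$ we have $F\in L^2(w\,\dd\mu)$, and \eqref{eq:energy} holds. Moreover, $\dim\calN(E)\leq2$, and $\calN(E)=\{0\}$ if $\Re E\leq0$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lma:energy} to $V=F/E$, so that $\varphi=f$ and $\Phi=F$. By monotone convergence, $\int w\abs{F}^2\dd\mu<\infty$. By \eqref{eq:ode}, $((u\pm\ii v)\ee^{\pm\ii t})'=-f\ee^{\pm\ii t}$, and so $u(0)=\int f\cos t\,\dd t$ and $v(0)=\int f\sin t\,\dd t$. Thus \eqref{eq:en2} becomes \eqref{eq:energy}.

If $\Re E>0$, then \eqref{eq:energy} shows that the linear map $f\mapsto(u(0),v(0))$ is injective. If $\Re E<0$, it shows that $f=0$. If $\Re E=0$, it gives $u(0)=v(0)=0$, and so $\calL u=-wF$ by \eqref{eq:en1}. Then
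\[
\int u(t+\delta)\overline{u(t)}\dd t=-\frac1E\int\ee^{-\delta\lambda}w^2\abs{F}^2\dd\mu
\]
is purely imaginary and tends to $\norm{u}^2$ as $\delta\to0$. Hence $u=0$, $F=0$ and $f=0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}(i) (Shnol's theorem)}\label{sec:c}

\subsection{The main argument}
For $0\leq\alpha\leq\frac12$ let $\calH_\alpha=L^2(w^{2\alpha}\dd\mu)$. These spaces increase with $\alpha$, and $\calH_0=L^2(\mu)$ is dense in each of them. We need three lemmas.

\begin{lemma}\label{lma:contr}
The operator $(I-G)(I+G)^{-1}$ extends to a contraction $\mathcal T$ on $\calH_{1/2}$. If $E\in\Pi$ and $f\in\calN(E)$, then $\mathcal TF=\frac{1-E}{1+E}F$.
\end{lemma}

\begin{lemma}\label{lma:growth}
If $f\in\calN(E)\cap\calB_\eps$, then $F\in\calH_\alpha$ for all $\alpha\in(\eps,\frac12]$.
\end{lemma}

\begin{lemma}\label{lma:pot}
Let $K\subset[0,\infty)$ be closed, $E\in\Pi\setminus K$ and $\vartheta>0$. Suppose that $\abs{B(E)}\leq\sup_K\abs{B}^\vartheta$ for every rational function $B$ with $\abs{B}\leq1$ on $\Pi$. Then $\vartheta\leq\omega_K(E)$.
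\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Let $0\not=f\in\calN(E)\cap\calB_\eps$. By Lemma~\ref{lma:two}, $E\in\Pi$, and we may assume $E\notin K$. Let $B$ be as in Lemma~\ref{lma:pot}. Write $B(z)=\beta(\frac{1-z}{1+z})$, where $\beta$ is analytic near the closed unit disc and $\abs{\beta}\leq1$ on the disc.

By von Neumann's inequality, $\beta(\mathcal T)$ is a contraction on $\calH_{1/2}$. On $\calH_0$ it coincides with $B(G)$, whose norm is at most $\sup_K\abs{B}$. By the Stein--Weiss interpolation theorem \cite[Section~5.4]{BL}, its norm on $\calH_\alpha$ is at most $\sup_K\abs{B}^{1-2\alpha}$.

For $\eps<\alpha<\frac12$, the first two lemmas show that $F$ is a non-zero element of $\calH_\alpha$ with $\beta(\mathcal T)F=B(E)F$. Hence
\[
\abs{B(E)}\leq\sup_K\abs{B}^{1-2\alpha}.
\]
Lemma~\ref{lma:pot} gives $1-2\alpha\leq\omega_K(E)$, i.e. $\gamma_K(E)\leq\alpha$. It remains to let $\alpha\to\eps$.
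\end{proof}

\subsection{Proof of Lemma~\ref{lma:contr}}
Let $V\in\Dom G$. Lemma~\ref{lma:energy} applies to $F-V$, with $\varphi=Ef-L^*V$ and $\Phi=EF-GV$. Both $F-V$ and $\Phi$ lie in $\calH_{1/2}$, so \eqref{eq:en2} gives $\Re\jap{F-V,EF-GV}_{\calH_{1/2}}\geq0$. Equivalently,
\[
\norm{(1-E)F-(I-G)V}_{\calH_{1/2}}\leq\norm{(1+E)F-(I+G)V}_{\calH_{1/2}}.
\]
The vectors $(I+G)V$ fill $L^2(\mu)$. The case $f=0$ proves the first claim. For the second one, let $(I+G)V\to(1+E)F$ in $\calH_{1/2}$. \qed

\subsection{Proof of Lemma~\ref{lma:growth}}
Fix $\delta>0$ with $\eps(1+\delta)<\alpha$, and an integer $k\geq2$ with $k\delta\geq1+\delta$. We use \eqref{eq:diff} with $T=\max\{\tau,1\}$. The majorant $m(t)=t^{-1/2}\ee^{\eps\abs{\log t}}$ is decreasing, so
\[
\abs{f_\phi(s)}\leq Cm(s+\tau),\quad s>0.
\]
Since $\phi(\lambda)\leq(T\lambda)^k$, we also have by \eqref{eq:basic}
\[
\abs{f_\phi(s)}\leq C(T/s)^k\int\ee^{-\lambda/2}\abs{F}\dd\mu\leq C(T/s)^k,\quad s\geq1.
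\]
Use the first bound for $s<T^{1+\delta}$ and the second one for $s>T^{1+\delta}$. The second range contributes $O(T^{1+\delta-k\delta})=O(1)$ to \eqref{eq:diff}. The first range contributes $O(\tau^{-2\eps})$ if $\tau\leq1$, and $O(\tau^{2\eps(1+\delta)})$ if $\tau\geq1$. As $\phi\geq c_k>0$ on $[1/\tau,2/\tau]$, we find
\[
\int_{[1/\tau,2/\tau]}\abs{F}^2\dd\mu\leq C\ee^{2\eps(1+\delta)\abs{\log\tau}}.
\]
Summation over $\tau=2^j$, $j\in\mathbb Z$, with the weight $w^{2\alpha}$ completes the proof. \qed

\subsection{Proof of Lemma~\ref{lma:pot}}
We use three standard facts, see \cite{AG} and \cite[Section~II.5]{SaT}. First, $\omega_K$ increases with $K$. Second, outside the limit set, $\omega_K$ is continuous along decreasing sequences of compact subsets of $\Pi$. Third, if $K'\subset\bbR_+$ is a finite union of non-degenerate compact intervals, there is a finite measure $\kappa$ on $K'$ such that
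\[
\omega_{K'}(z)=\int\log\Bigl\lvert\frac{z+x}{z-x}\Bigr\rvert\dd\kappa(x),\quad z\in\Pi;
\]
in particular, this potential equals $1$ on $K'$.

Given a small $\eta>0$, choose such a set $K'\supset K\cap[\eta,1/\eta]$ with $E\notin K'$ and $\omega_{K'}(E)\leq\omega_K(E)+\eta$. Choose finite families of points $x_{j,N}\in K'$ with $\frac1N\sum_j\delta_{x_{j,N}}\to\kappa$ weakly, and put
\[
B_N(z)=\Bigl(\frac{z}{(z+\eta)(1+\eta z)}\Bigr)^{2N}\prod_j\frac{z-x_{j,N}}{z+x_{j,N}}.
\]
Then $\abs{B_N}\leq1$ on $\Pi$, and $\abs{B_N}\leq4^{-N}$ on $[0,\eta]\cup[1/\eta,\infty)$. The kernel $\log\abs{\frac{z+x}{z-x}}$ is lower semi-continuous on $K'\times K'$, so $\max_{K'}\abs{B_N}\leq\ee^{-N+o(N)}$. Thus $\sup_K\abs{B_N}\leq\ee^{-N+o(N)}$. On the other hand,
\[
\lim_{N\to\infty}\tfrac1N\log\abs{B_N(E)}=-\omega_{K'}(E)+O(\eta).
\]
The hypothesis gives $\vartheta\leq\omega_K(E)+O(\eta)$, and $\eta$ is arbitrary. \qed

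\section{Proof of Theorem~\ref{thm:main}(ii) (BGK theory)}\label{sec:d}

Let $\mathcal U:L^2(\mu)\to\int^\oplus\bbC^{\mathfrak m(E)}\dd\varrho(E)$ be a unitary operator that diagonalises $G$. Put $e_t(\lambda)=\ee^{-t\lambda}$. The map $t\mapsto e_t\in L^2(\mu)$ is smooth, and by the Carleson condition
\[
\norm{e_t}^2=h(2t)\leq C/t,\qquad\norm{\partial_te_t}^2=h''(2t)\leq C/t^3.
\]
Integrating a jointly measurable version of $\mathcal U\partial_te_t$, we obtain a version of $\mathbf f_E(t)=(\mathcal Ue_t)(E)$ that is locally absolutely continuous in $t$ for a.e. $E$. For $I_j=[\ee^j,\ee^{j+1}]$, the Sobolev inequality gives
\[
\int\sup_{t\in I_j}t\abs{\mathbf f_E(t)}^2\dd\varrho(E)
\leq C\int_{I_j}\bigl(\norm{e_t}^2+t^2\norm{\partial_te_t}^2\bigr)\dd t\leq C.
\]
The numbers $\rho_j=\min_{t\in I_j}\rho(\abs{\log t})$ satisfy $\sum_j\rho_j^{-2}<\infty$. Hence $\sum_j\rho_j^{-2}\sup_{I_j}t\abs{\mathbf f_E(t)}^2$ is finite for a.e. $E$, which is the required bound. The same bound for the weight $1+x$ shows that the integral in \eqref{eq:hankel} converges absolutely for $\mathbf f_E$.

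Next, $Ge_t=\int h(t+s)e_s\dd s$, where the integral converges absolutely in $L^2(\mu)$. Applying $\mathcal U$, we see that for a.e. $E$ the function $\mathbf f_E$ satisfies \eqref{eq:hankel} for all rational $t$, and so for all $t$ by continuity.

Suppose that the components of $\mathbf f_E$ were linearly dependent for $E$ in a set of positive measure. A measurable choice of unit vectors orthogonal to all values of $\mathbf f_E$ would then give a non-zero element of $L^2(\mu)$ orthogonal to every $e_t$. This contradicts $\Ker L^*=\{0\}$. \qed

\section{Proof of Theorem~\ref{thm:main}(iii) (the number of solutions)}\label{sec:e}

In view of Lemma~\ref{lma:two}, we assume here that $\mu$ is Carleson and $E\in\Pi$. Put $\dd\nu(\lambda)=\dd\mu(\lambda)/\lambda$. The Carleson condition is equivalent to $\sup_a\nu([a,2a])<\infty$. Also,
\begin{equation}
\int_1^\infty h\,\dd t=\infty\iff\nu((0,1])=\infty,\qquad
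\int_0^1h\,\dd t=\infty\iff\nu([1,\infty))=\infty.
\label{eq:ends}
\end{equation}
We shall identify $\calN(E)$ with a subspace of a two-dimensional space, defined by one boundary condition at each endpoint.

\subsection{The space $\calY(E)$}
Let $\calY(E)$ consist of the functions $Y$ analytic in $\bbC\setminus(-\infty,0]$ such that $Y/(1+\lambda^2)\in L^2(\mu)$ and
\begin{equation}
Y''(z)=-\frac2E\int\frac{Y(\lambda)}{(\lambda+z)^3}\dd\mu(\lambda).
\label{eq:Y}
\end{equation}
The integral converges because $1/(1+\lambda)\in L^2(\mu)$.

Let $\mu^\#$ be the Carleson measure whose measure $\nu^\#$ is the image of $\nu$ under $\lambda\mapsto1/\lambda$; this is the involution of \cite{PT}. Put $Y^\#(z)=zY(1/z)$. Since $(Y^\#)''(z)=z^{-3}Y''(1/z)$, a change of variable shows that $Y\mapsto Y^\#$ maps $\calY(E)$ onto the corresponding space for $\mu^\#$. We call this map \emph{inversion}.

\begin{lemma}\label{lma:Y}
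We have $\dim\calY(E)=2$. For $Y\in\calY(E)$ and $a>0$,
\begin{equation}
\int_{(0,a]}\abs{Y}^2\dd\nu\leq\frac{\abs{E}^2}{2\Re E}\bigl(\abs{Y(\ii a)}^2+\abs{Y(-\ii a)}^2\bigr).
\label{eq:Ybound}
\end{equation}
\end{lemma}
\begin{proof}
Put $g=Y/(\lambda^2+a^2)$. Equation \eqref{eq:Y} says that
\begin{equation}
Y(z)=c_1z+c_0-\frac{z^2+a^2}{E}\int\frac{g(\lambda)}{\lambda+z}\dd\mu(\lambda)
\label{eq:Yrep}
\end{equation}
with some constants $c_0,c_1$. Restricting this to $\bbR_+$, we get
\[
(G+E)g=E\psi,\qquad\psi(\lambda)=\frac{c_1\lambda+c_0}{\lambda^2+a^2}.
\]
Conversely, for any $c_0,c_1$ this equation has a unique solution $g\in L^2(\mu)$, and then \eqref{eq:Yrep} defines an element of $\calY(E)$. As $Y(\pm\ii a)=c_0\pm\ii ac_1$, the dimension is two.

Let $\chi_j$ be multiplication by the indicator of $[1/j,j]$, and let $g_j=E(\chi_jG\chi_j+E)^{-1}\chi_j\psi$. Then $g_j$ is supported in $[1/j,j]$ and $g_j\to g$ in $L^2(\mu)$. Put $A_1=\int g_j\dd\mu$ and $A_0=\int g_j\dd\nu$. Take the inner product of the equation for $g_j$ with $(\lambda+a^2/\lambda)g_j$. Twice the real part of the result is
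\[
\abs{A_1}^2+a^2\abs{A_0}^2+2\Re E\int(\lambda+a^2/\lambda)\abs{g_j}^2\dd\mu
=2\Re\bigl(Ec_1\overline{A_1}+Ec_0\overline{A_0}\bigr).
\]
Completing the squares and using Fatou's lemma, we obtain
\[
2\Re E\int\frac{\abs{Y}^2}{\lambda^2+a^2}\dd\nu\leq\abs{E}^2\bigl(\abs{c_1}^2+a^{-2}\abs{c_0}^2\bigr)
=\frac{\abs{E}^2}{2a^2}\bigl(\abs{Y(\ii a)}^2+\abs{Y(-\ii a)}^2\bigr).
\]
This implies \eqref{eq:Ybound}.
\end{proof}

\subsection{Integrability}
The next lemma is the key step. For $0<a\leq1$ let $N(a)=1+\nu([a,1])$.

\begin{lemma}\label{lma:int}
For every $Y\in\calY(E)$,
\[
\int_{(0,1]}N\abs{Y}\dd\nu<\infty,\qquad\int_{[1,\infty)}\frac{\abs{Y}}{\lambda}\dd\nu<\infty.
\]
\end{lemma}
\begin{proof}
By inversion, it suffices to prove the first claim. In this proof all integrals are over $(0,1]$ unless indicated otherwise. Let $\Re z\geq0$ and $0<\abs{z}\leq1$. The contribution of $\lambda>1$ to \eqref{eq:Y} is bounded for such $z$. Integrating the rest explicitly, we get
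\[
\abs{Y'(z)}\leq C+C\int\frac{\abs{Y(\lambda)}}{\lambda^2+\abs{z}^2}\dd\mu(\lambda).
\]
Integration along the arcs of $\abs{z}=a\leq1$ gives
\[
\abs{Y(\pm\ii a)}\leq\abs{Y(a)}+Ca+C\int w(\lambda/a)\abs{Y(\lambda)}\dd\nu(\lambda).
\]
Since $\int w(\lambda/a)\dd\nu(\lambda)\leq C$, the Cauchy--Schwarz inequality and \eqref{eq:Ybound} yield
\begin{equation}
\int_{(0,a]}\abs{Y}^2\dd\nu\leq Ca^2+C\abs{Y(a)}^2+C\int w(\lambda/a)\abs{Y(\lambda)}^2\dd\nu(\lambda).
\label{eq:rec}
\end{equation}

We claim that $\int N^p\abs{Y}^2\dd\nu<\infty$ for $p=0,1,2,\dots$. For $p=0$ this is \eqref{eq:Ybound}. Assume it for some $p$, multiply \eqref{eq:rec} by $N(a)^p$ and integrate against $\dd\nu(a)$. The Carleson condition gives $N(a)\leq CN(\lambda)(1+\abs{\log(a/\lambda)})$, and so
\[
\int a^2N(a)^p\dd\nu(a)<\infty,\qquad\int w(\lambda/a)N(a)^p\dd\nu(a)\leq C_pN(\lambda)^p.
\]
Hence the right side has a finite integral. On the left we use Tonelli's theorem and the inequality
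\[
\int_{[\lambda,1]}N^p\dd\nu\geq\int_1^{N(\lambda)}s^p\dd s=\frac{N(\lambda)^{p+1}-1}{p+1},
\]
which is valid also when $\nu$ has atoms. This proves the claim for $p+1$.

In the same way, $\int N^{-2}\dd\nu\leq\int_1^\infty s^{-2}\dd s=1$. The lemma follows from the case $p=4$ by the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Boundary conditions}
By Lemma~\ref{lma:int}, equation \eqref{eq:Y} can be integrated in the form
\begin{equation}
\boxed{Y(z)=Y_0+Y_\infty z+\frac1E\int\frac{z}{\lambda+z}Y(\lambda)\dd\nu(\lambda).}
\label{eq:bc}
\end{equation}
By dominated convergence, $Y_0=\lim_{z\to0_+}Y(z)$ and $Y_\infty=\lim_{z\to+\infty}Y(z)/z$. Inversion interchanges these two linear functionals.

\begin{lemma}\label{lma:iso}
The map $f\mapsto z\calL f(z)$ is an isomorphism of $\calN(E)$ onto the space $\{Y\in\calY(E):Y_0=Y_\infty=0\}$. Its inverse is given by $f(t)=\frac1E\int\ee^{-t\lambda}Y\dd\nu$.
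\end{lemma}
\begin{proof}
Let $f\in\calN(E)$ and $Y(z)=zF(z)$. Then $Y/(1+\lambda^2)=wF=O(1/(1+\lambda))$ lies in $L^2(\mu)$. Formula \eqref{eq:en1} with $V=F/E$ is \eqref{eq:Yrep} with $a=1$, so $Y$ extends to an element of $\calY(E)$. We have $Y_0=0$ because $f(t)\to0$ as $t\to\infty$, and $Y_\infty=0$ because $F(z)\to0$ as $z\to+\infty$.

Conversely, let $Y_0=Y_\infty=0$ and define $f$ as stated. By Lemma~\ref{lma:int} and \eqref{eq:bc}, $\calL f(z)=Y(z)/z$. Furthermore,
\[
\int h(t+s)\abs{f(s)}\dd s\leq\frac1{\abs{E}}\int\abs{Y(\lambda)}\Bigl\{\int\frac{\ee^{-tz}}{\lambda+z}\dd\mu(z)\Bigr\}\dd\nu(\lambda).
\]
The inner integral is at most $C_tN(\lambda)$ for $\lambda\leq1$ and at most $h(t)/\lambda$ for $\lambda>1$. So the right side is finite by Lemma~\ref{lma:int}. By Fubini's theorem, the integral in \eqref{eq:hankel} equals $\calL_\mu\calL f=Ef$.
\end{proof}

\begin{lemma}\label{lma:alt}
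If $\nu((0,1])=\infty$, then $Y_0=0$ for all $Y\in\calY(E)$. If $\nu((0,1])<\infty$, then the subspace $\{Y_0=0\}$ is one-dimensional, and its elements are $O(z)$ as $z\to0_+$.
\end{lemma}
\begin{proof}
The first claim holds because $Y$ is $\nu$-integrable on $(0,1]$. Now let $\nu((0,1])<\infty$, and choose $r>0$ with $\nu((0,r])\leq\abs{E}/2$. Suppose that a bounded function $Z$ on $(0,r]$ satisfies
\[
\abs{Z(z)}\leq Cz+\frac1{\abs{E}}\int_{(0,r]}\frac{z}{\lambda+z}\abs{Z(\lambda)}\dd\nu(\lambda).
\]
Then $Z(z)=O(z)$. Indeed, for $\delta>0$ we have $z(\lambda+\delta)\leq(\lambda+z)(z+\delta)$. So the number $M_\delta=\sup_z\abs{Z(z)}/(z+\delta)$ satisfies $M_\delta\leq C+M_\delta/2$.

If $Y_0=0$, this observation applies to $Y$ by \eqref{eq:bc}. Thus $F=Y/z$ is bounded on $\bbR_+$ and $\nu$-integrable, and \eqref{eq:bc} becomes
\[
F(z)=F(0_+)-\frac1E\int\frac{z}{\lambda+z}F(\lambda)\dd\nu(\lambda).
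\]
Suppose in addition that $F(0_+)=0$. The observation now applies to $F$. Hence $V=F/z$ is $O(1/(1+z))$ and so lies in $L^2(\mu)$. The last equation reads $(G+E)V=0$. Therefore $V=0$ $\mu$-a.e., and then $F\equiv0$.

We have shown that the functional $F(0_+)$ is injective on $\{Y_0=0\}$. This subspace is non-trivial because $\dim\calY(E)=2$.
\end{proof}

\subsection{Completing the proof}
By \eqref{eq:ends}, Lemma~\ref{lma:alt} and inversion, exactly $d$ of the functionals $Y_0$, $Y_\infty$ vanish identically on $\calY(E)$. If $d\geq1$, Lemma~\ref{lma:iso} gives $\dim\calN(E)=d$.

If $d=0$, it gives $\dim\calN(E)\leq1$. In this case, for $f\in\calN(E)$, Lemma~\ref{lma:alt} and inversion show that $F(z)=O(1/(1+z))$. So $F\in L^2(\mu)$ and $f=L^*F/E\in L^2(\bbR_+)$. Conversely, every eigenvector belongs to $\calN(E)$, since $h(t+\cdot)\in L^2(\bbR_+)$. Thus $\calN(E)=\Ker(H-E)$. \qed

\section{Proof of Theorem~\ref{thm:sharp}(i) (optimality in Shnol's theorem)}\label{sec:f}

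\subsection{The inverse problem}
For a measure $\sigma$, let $X_\sigma$ denote multiplication by the independent variable in $L^2(\sigma)$.

\begin{proposition}\cite[Theorems~2.1 and 5.8]{PT}\label{prp:PT}
Let $\sigma\not=0$ be a finite measure on $\bbR_+$ with bounded support. There exist a finite Carleson measure $\mu$ and a unitary operator $U:L^2(\mu)\to L^2(\sigma)$ such that
\[
UG_\mu=X_\sigma U,\qquad UX_\mu=G_\sigma U,\qquad U\1=\1.
\]
\end{proposition}

For $\sigma$ and $\mu$ related in this way and for $E\in\Pi$, put
\[
\Psi(z,E)=1-\int\frac{g_E(\lambda)}{\lambda+z}\dd\mu(\lambda),\qquad g_E=(G_\mu+E)^{-1}\1.
\]
Then $-\Psi(z,E)/z$ is the Laplace transform of the function $\varphi_E$ of \cite[Section~6]{Pu}. Identity \eqref{eq:Upsi} below is a form of \cite[Lemma~6.7]{Pu}.

\begin{lemma}\label{lma:Psi}
The function $\Psi(\cdot,E)$ spans the subspace $\{Y_\infty=0\}$ of $\calY(E)$. For $z>0$, the function $\Psi(z,\cdot)$ is analytic in $\Pi$, satisfies $\abs{\Psi(z,\cdot)}\leq1$, and
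\begin{equation}
\Psi(z,\cdot)=U\Bigl(\frac{z}{\lambda+z}\Bigr)\quad\text{in }L^2(\sigma).
\label{eq:Upsi}
\end{equation}
\end{lemma}
\begin{proof}
We have $\Psi(\cdot,E)=Eg_E$ $\mu$-a.e., which gives \eqref{eq:Y}. Also $\Psi(z,E)\to1$ as $z\to+\infty$. Since $\nu([1,\infty))<\infty$, the first claim follows from Lemma~\ref{lma:alt} and inversion.

Analyticity in $E$ is clear. Put $\tilde g=g_E/(\lambda+z)$ and $\beta=\int\tilde g\,\dd\mu=1-\Psi(z,E)$. Symmetrising the kernel, we find
\[
2\Re\jap{G_\mu g_E,\tilde g}=\abs{\beta}^2+2z\jap{G_\mu\tilde g,\tilde g}\geq\abs{\beta}^2.
\]
Taking the inner product of $\1=(G_\mu+E)g_E$ with $\tilde g$ therefore gives $2\Re\beta\geq\abs{\beta}^2$. This means that $\abs{1-\beta}\leq1$.

Finally, let $v_z=(G_\sigma+z)^{-1}\1=U(X_\mu+z)^{-1}\1$; this function is real. For $E>0$, applying $U$ gives
\begin{equation}
\Psi(z,E)=1-\int\frac{v_z(x)}{x+E}\dd\sigma(x).
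\label{eq:dual}
\end{equation}
Hence $\Psi(z,\cdot)=\1-G_\sigma v_z=zv_z$ in $L^2(\sigma)$, which is \eqref{eq:Upsi}.
\end{proof}

\subsection{Completing the proof}
The open set $\Pi\setminus K$ is connected. Let $\varpi_E$ be its harmonic measure at $E$, restricted to $K\cap\Pi$. Fix $E_0\in\Pi\setminus K$ and a sequence $x_j$ dense in $K\setminus\{0\}$, and take
\[
\sigma=\varpi_{E_0}+\sum_j2^{-j}\delta_{x_j}.
\]
Let $\mu$ be given by Proposition~\ref{prp:PT}. A bounded Hankel operator is never invertible \cite{MPT}, so $\spec(H_\mu)=K$. One implication of the theorem is Theorem~\ref{thm:main}(i).

For the other one, let $E\in\Pi\setminus K$ and $\gamma_K(E)\leq\eps<\frac12$. Then $\omega:=\omega_K(E)>0$, and $\omega$ is the total mass of $\varpi_E$. By Harnack's inequality, $\varpi_E\leq C\sigma$. So \eqref{eq:Upsi} and the Carleson condition give
\[
\int\abs{\Psi(z,x)}^2\dd\varpi_E(x)\leq C\int\frac{z^2}{(\lambda+z)^2}\dd\mu(\lambda)\leq Cz,\quad z>0.
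\]
The function $\log\abs{\Psi(z,\cdot)}$ is subharmonic and non-positive in $\Pi$. Using this and Jensen's inequality, we get
\[
\log\abs{\Psi(z,E)}\leq\int\log\abs{\Psi(z,x)}\dd\varpi_E(x)\leq\frac\omega2\log\frac{Cz}{\omega}.
\]
Thus $\abs{\Psi(z,E)}\leq C\min\{1,z^{\omega/2}\}$, and in particular $\Psi(0_+,E)=0$. By Lemma~\ref{lma:iso},
\[
f(t)=\frac1E\int\ee^{-t\lambda}\Psi(\lambda,E)\dd\nu(\lambda)
\]
is a non-zero element of $\calN(E)$. Since $\mu$ is finite and Carleson,
\[
\abs{f(t)}\leq C(1+t)^{-\omega/2}=C(1+t)^{-\frac12+\gamma_K(E)}.
\]
Hence $f\in\calB_\eps$. \qed

\section{Proof of Theorem~\ref{thm:sharp}(ii) (optimality in the BGK theory)}\label{sec:g}

\subsection{The main argument}
Let $\calP$ be the set of probability measures on $[1,2]$. With the weak topology it is a compact metrisable space. For $\sigma\in\calP$, let $\mu$ and $\Psi=\Psi_\sigma$ be as in Section~\ref{sec:f}, and put
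\[
S_\sigma(E)=\sup_{z>0}\frac{\abs{\Psi_\sigma(z,E)}}{\sqrt z\,\rho(2\log_+(1/z))},\quad E\in[1,2].
\]

Suppose that $0\not=f\in\calN(E)$ and $f(t)=O(t^{-1/2}\rho(\log t))$ as $t\to\infty$. Split the Laplace integral at $t=1$ and $t=z^{-2}$, and use the boundedness of $f$ on the last part. This gives $\abs{F(z)}\leq Cz^{-1/2}\rho(2\log(1/z))$ for $z\leq1$. By Lemmas~\ref{lma:iso} and \ref{lma:Psi}, $zF(z)$ is a non-zero multiple of $\Psi_\sigma(z,E)$, and so $S_\sigma(E)<\infty$.

Since $\sigma$ is a spectral measure of $G_\mu$, it remains to find $\sigma\in\calP$ such that $S_\sigma=\infty$ $\sigma$-a.e. By Baire's theorem, this follows from the next lemma.

\begin{lemma}\label{lma:Baire}
For every integer $M\geq3$, the set
\[
\calP_M=\bigl\{\sigma\in\calP:\sigma(\{S_\sigma>M\})>1-3/M\bigr\}
\]
is open and dense in $\calP$.
\end{lemma}

\begin{proof}[Proof that $\calP_M$ is open]
Let $h_\sigma$ be the Laplace transform of $\sigma$. By \eqref{eq:dual},
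\[
\Psi_\sigma(z,E)=1-\int\ee^{-Et}\bigl((H_\sigma+z)^{-1}h_\sigma\bigr)(t)\dd t.
\]
The operator $H_\sigma$ and the vector $h_\sigma\in L^2(\bbR_+)$ are $\sigma$-integrals of norm-continuous functions on $[1,2]$. So they are norm-continuous in $\sigma$, and $S_\sigma(E)$ is jointly lower semi-continuous in $(\sigma,E)$.

For $\sigma\in\calP_M$, choose a compact subset of $\{S_\sigma>M\}$ of measure greater than $1-3/M$. It has an open neighbourhood $O$ on which $S_{\sigma'}>M$ for all $\sigma'$ near $\sigma$. Since $\sigma'(O)$ is lower semi-continuous in $\sigma'$, the set $\calP_M$ is open.
\end{proof}

The rest of the section proves density.

\subsection{A lower bound at an atom}
Let $H^2$ be the Hardy space in $\Pi$, with $\norm{\Phi}^2=\frac1{2\pi}\int_\bbR\abs{\Phi(\ii\xi)}^2\dd\xi$. Let $J:H^2\to L^2(\sigma)$ be the restriction operator. By the Paley--Wiener theorem, $G_\sigma=JJ^*$.

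\begin{lemma}\label{lma:atom}
Let $x$ be an atom of $\sigma\in\calP$ of mass $m$, and let $e=m^{-1/2}\1_{\{x\}}$. Suppose that $\Phi\in H^2$, $v\in L^2(\sigma)$ and $\tau,C_0>0$ satisfy
\begin{equation}
\norm{\Phi}^2\leq C_0/\tau,\qquad\norm{J^*v}^2\leq C_0\tau
\label{eq:cert}
\end{equation}
and $\norm{J\Phi-e}\leq\frac14$, $\norm{v-e}\leq\frac14$. Then, with $A=16C_0$,
\[
8A^2m\,\rho(2\log_+(A/\tau))^2S_\sigma(x)^2\geq1.
\]
\end{lemma}
\begin{proof}
Let $\mathcal E$ be the projection-valued spectral measure of $G_\sigma$. Then
\begin{align*}
\norm{\mathcal E([0,\tau/A))e}&\leq\tfrac14+(\tau/A)^{1/2}\norm{\Phi}\leq\tfrac12,\\
\norm{\mathcal E((A\tau,\infty))e}&\leq\tfrac14+(A\tau)^{-1/2}\norm{J^*v}\leq\tfrac12.
\end{align*}
Put $V=U^*e$. By Proposition~\ref{prp:PT}, these bounds give $\int_{[\tau/A,A\tau]}\abs{V}^2\dd\mu\geq\frac12$.

On the other hand, $G_\mu V=xV$. By \eqref{eq:Upsi}, for $\mu$-a.e. $z$,
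\[
\sqrt m\,\Psi_\sigma(z,x)=\int\frac{z\overline{V(\lambda)}}{\lambda+z}\dd\mu(\lambda)=zx\overline{V(z)}.
\]
As $x\geq1$, we get $\abs{V(z)}^2\leq mS_\sigma(x)^2\rho(2\log_+(1/z))^2/z$. Finally, testing $\norm{H_\mu}\leq2$ on $\ee^{-at}$ gives $\mu((0,a])\leq4a$. Integration over $[\tau/A,A\tau]$ completes the proof.
\end{proof}

\subsection{A family of atomic measures}
The measures $\frac1k\sum_{i=1}^k\delta_{a_i}$ with distinct $a_i\in(1,2)$ are dense in $\calP$. Fix one of them. Below, the constants in $O(\cdot)$, $\lesssim$ and $\asymp$ depend only on $a_1,\dots,a_k$, and $\eta>0$ is small in terms of these points. Put
\[
\eta_\ell=4^{-\ell}\eta,\qquad r_0=\eta,\qquad r_{\ell+1}=\eta_\ell^2r_\ell^2.
\]
Then $r_\ell\leq\eta_\ell$ and $\log(1/r_\ell)\leq C_\eta2^\ell$. Define Blaschke products in $\Pi$ of degrees $k2^\ell$ by
\[
b_0(x)=\prod_{i=1}^k\frac{x-a_i}{x+a_i},\qquad b_{\ell+1}=\frac{b_\ell^2-r_\ell^2}{1-r_\ell^2b_\ell^2}.
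\]
On $\bbR_+$, the real functions $y_\ell=b_\ell/r_\ell$ satisfy
\begin{equation}
y_{\ell+1}=\frac{y_\ell^2-1}{\eta_\ell^2(1-r_\ell^2b_\ell^2)},\qquad
b_{\ell+1}'=2b_\ell b_\ell'(1+O(r_\ell^2)).
\label{eq:y}
\end{equation}

Let $K_\ell=\{x>0:\abs{y_\ell(x)}\leq2\}$. By induction, $K_\ell$ consists of $k2^\ell$ intervals, called \emph{$\ell$-cells}, each mapped diffeomorphically onto $[-2,2]$ by $y_\ell$. The $0$-cells are intervals of length $O(\eta)$ around the points $a_i$. Each $\ell$-cell contains two $(\ell+1)$-cells, on which $y_\ell=\pm1+O(\eta_\ell^2)$ respectively. By \eqref{eq:y},
\[
\abs{b_\ell'}\asymp D_\ell:=\prod_{j<\ell}2r_j\quad\text{on }K_\ell.
\]

Let $Z_\ell=\{y_\ell=\eta_\ell-1\}$. For an integer $\Lambda\geq1$, let $Z_*=\{y_\Lambda=0\}$. The set $Z_\ell$ has one point in each $\ell$-cell, and $Z_*$ has one point in each $\Lambda$-cell. Counting degrees shows that these equations have no other solutions in $\Pi$ and that all solutions are simple. On $Z_j$ we have $\abs{b_{j+1}}\asymp\eta_jr_j^2$, and \eqref{eq:y} gives by induction
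\begin{equation}
\abs{y_\ell}\geq\eta_j\prod_{i=j}^{\ell-1}\eta_i^{-2}
=\frac{\eta_jr_j}{r_\ell}\prod_{i=j}^{\ell-1}r_i\geq\frac1{\eta_{\ell-1}}\quad\text{on }Z_j,\quad\ell>j.
\label{eq:escape}
\end{equation}
In particular, $Z_j\subset K_j\setminus K_{j+1}$.

Consider the probability measure $\sigma$ that spreads a mass $\kappa_\ell$ uniformly over $Z_\ell$ for each $\ell<\Lambda$, and the remaining mass $\kappa_*$ uniformly over $Z_*$. We assume that, for some $\theta\in(0,1)$,
\begin{equation}
\theta2^{-\ell}\leq\kappa_\ell\leq\theta,\qquad\kappa_*\geq1/M.
\label{eq:masses}
\end{equation}
Every $0$-cell has mass $1/k$, so $\sigma$ is weakly close to $\frac1k\sum\delta_{a_i}$ when $\eta$ is small. Every $\ell$-cell has mass at most $1/(k2^\ell)$.

\begin{lemma}\label{lma:cert}
Let $q<\Lambda$ and $x\in Z_q$, so that $m=\kappa_q/(k2^q)$. There exist $\Phi,v,\tau$ that satisfy \eqref{eq:cert} with $C_0=O(1)$, and
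\[
\norm{J\Phi-e}^2=O(\eta^2/\theta),\qquad\norm{v-e}^2=O(\eta^2+M\theta),\qquad\log_+(1/\tau)\leq\Gamma_02^q.
\]
Here $\Gamma_0$ depends only on $a_1,\dots,a_k$, $\eta$ and $\theta$.
\end{lemma}

\subsection{Proof of Lemma~\ref{lma:cert}}
\emph{Two localising factors.} Write $[b,c]=(b-c)/(1-cb)$, and consider the Blaschke products
\[
\beta_\ell=[b_\ell,(\eta_\ell-1)r_\ell],\qquad\beta_\ell^\pm=[b_\ell,\pm r_\ell].
\]
The zeros of $\beta_\ell$ form the set $Z_\ell$. On $K_{\ell+1}$, up to factors $1+O(\eta_\ell)$, the moduli are as follows:
\[
\begin{array}{c|ccc}
&\abs{\beta_\ell}&\abs{\beta_\ell^+}&\abs{\beta_\ell^-}\\ \hline
y_\ell>0&2r_\ell&O(\eta_\ell^2r_\ell)&2r_\ell\\
y_\ell<0&\eta_\ell r_\ell&2r_\ell&O(\eta_\ell^2r_\ell)
\end{array}
\]
For $\ell<q$, set
\[
(P_\ell,Q_\ell)=
\begin{cases}
(\beta_\ell,\ \beta_\ell^-/\beta_\ell)&\text{if }y_\ell(x)>0,\\
(\beta_\ell\beta_\ell^+,\ 1/\beta_\ell)&\text{if }y_\ell(x)<0.
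\end{cases}
\]
By the table, for $x'\in K_{\ell+1}$ the ratios $\abs{P_\ell(x')/P_\ell(x)}$ and $\abs{Q_\ell(x')/Q_\ell(x)}$ are $1+O(\eta_\ell)$ if $y_\ell(x')$ and $y_\ell(x)$ have the same sign. Otherwise they are $O(\eta_\ell)$. Also $\abs{P_\ell(x)Q_\ell(x)}=2r_\ell(1+O(\eta_\ell))$.

Let $a_i$ be the point in the $0$-cell of $x$. Take a real rational $p\in H^2$, depending only on $i$ and $a_1,\dots,a_k$, that equals $1$ at $a_i$ and vanishes at the other $k-1$ points. Put $P=p\prod_{\ell<q}P_\ell$ and $Q=p\prod_{\ell<q}Q_\ell$. Then $\abs{P(x)Q(x)}\asymp D_q$. The ratios $P/P(x)$ and $Q/Q(x)$ are $O(1)$ on $K_q$, and
\begin{equation}
\sum_{I\not\ni x}\sup_I\Bigl(\abs{P/P(x)}^2+\abs{Q/Q(x)}^2\Bigr)
\lesssim(1+C\eta^2)\prod_\ell(1+C\eta_\ell^2)-1=O(\eta^2),
\label{eq:loc}
\end{equation}
where $I$ runs over the $q$-cells.

\emph{The function $\Phi$.} Put
\[
\Phi_0=Pb_{q+1},\qquad\tau=m\abs{\Phi_0(x)}^2,\qquad\Phi=\frac{\Phi_0}{\sqrt m\,\Phi_0(x)}.
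\]
Then $\norm{\Phi}^2=\norm{p}^2/\tau$. The bound on $\log_+(1/\tau)$ follows from $\abs{\Phi_0(x)}\gtrsim\prod_{\ell\leq q}\eta_\ell r_\ell^2$ and $m\geq\theta4^{-q}/k$. Next,
\[
\norm{J\Phi-e}^2=\sum_{x'\not=x}\frac{\sigma(\{x'\})}{m}\Bigl\lvert\frac{\Phi_0(x')}{\Phi_0(x)}\Bigr\rvert^2.
\]
The function $\Phi_0$ vanishes on $Z_j$ for $j<q$. On $Z_q$ the factor $b_{q+1}$ is constant, so this set contributes $O(\eta^2)$ by \eqref{eq:loc}. All other atoms lie in $K_{q+1}$, where $\abs{b_{q+1}}\leq2r_{q+1}\lesssim\eta_q\abs{b_{q+1}(x)}$. Each $q$-cell has mass at most $m/\kappa_q$, so these atoms contribute $O(\eta_q^2/\kappa_q)=O(\eta^2/\theta)$.

\emph{The vector $v$.} Put
\[
\Theta=\frac{QW}{\beta_q},\qquad W=\frac1{b_\Lambda}\prod_{\ell=q+1}^{\Lambda-1}b_\ell=\frac1{b_{q+1}}\prod_{\ell=q+1}^{\Lambda-1}\frac{b_\ell^2}{b_{\ell+1}}.
\]
On the imaginary axis, $\abs{\Theta}=\abs{p}$. The poles of $\Theta$ in $\Pi$ are simple and lie in $Z_0\cup\dots\cup Z_q\cup Z_*$. Let $R(x')\in\bbR$ be the residue at $x'$. By the residue theorem and the Cauchy--Schwarz inequality,
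\[
\Bigl\lvert\sum_{x'}R(x')\Xi(x')\Bigr\rvert\leq\norm{p}\norm{\Xi},\quad\Xi\in H^2.
\]
Define $v(x')=\sqrt m\,R(x')/(R(x)\sigma(\{x'\}))$. Then
\begin{equation}
\norm{J^*v}^2\leq\frac{m\norm{p}^2}{R(x)^2},\qquad
\norm{v-e}^2=\sum_{x'\not=x}\frac{m}{\sigma(\{x'\})}\Bigl\lvert\frac{R(x')}{R(x)}\Bigr\rvert^2.
\label{eq:v}
\end{equation}
Since $b_\ell^2/b_{\ell+1}=(1-r_\ell^2b_\ell^2)/(1-y_\ell^{-2})$, estimate \eqref{eq:escape} shows that $\abs{W}\asymp1/\abs{b_{q+1}}$ on $Z_0\cup\dots\cup Z_q$. We now treat the three kinds of poles.

\emph{Poles in $Z_q$.} Here
\[
\abs{R(x')}\asymp\frac{\abs{Q(x')}}{\eta_qr_q^2D_q}.
\]
In particular, $\abs{R(x)}\asymp1/\abs{\Phi_0(x)}$, which gives $\norm{J^*v}^2=O(\tau)$. By \eqref{eq:loc}, the other points of $Z_q$ contribute $O(\eta^2)$ to the sum in \eqref{eq:v}.

\emph{Poles in $Z_*$.} Here $\abs{\beta_q}\gtrsim\eta_qr_q$, and by \eqref{eq:y},
\[
\abs{b_\Lambda'}\asymp2^{\Lambda-q}r_qD_q\prod_{\ell=q+1}^{\Lambda-1}\abs{b_\ell}.
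\]
Hence $\abs{R(x')/R(x)}\lesssim2^{q-\Lambda}\abs{Q(x')/Q(x)}$. Each $q$-cell contains $2^{\Lambda-q}$ such points, and $m/\sigma(\{x'\})=2^{\Lambda-q}\kappa_q/\kappa_*$. By \eqref{eq:loc}, the total contribution is $O(\kappa_q/\kappa_*)=O(M\theta)$.

\emph{Poles in $Z_j$, $j<q$.} We compare the factors of $Q$ at $x'$ and at $x$. The product $p\prod_{\ell<j}Q_\ell$ at $x'$ is at most a constant multiple of its value at $x$, in modulus. In both cases of the definition of $Q_j$, its residue at $x'$ has modulus $\asymp\eta_jr_j\abs{Q_j(x)}/D_j$. For $j<\ell<q$, \eqref{eq:escape} gives $\abs{Q_\ell(x')}\leq(1+O(\eta_\ell))\abs{Q_\ell(x)}$. Finally, $\abs{W/\beta_q}\asymp\abs{r_qy_q}^{-3}$ at $x'$. Combining these bounds and using \eqref{eq:escape} once more, we obtain
\[
\Bigl\lvert\frac{R(x')}{R(x)}\Bigr\rvert
\lesssim\frac{\eta_jr_jD_q}{r_qD_j}\cdot\frac{\eta_q}{\abs{y_q(x')}^3}\leq2^{q-j}\eta_q.
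\]
There are $k2^j$ points in $Z_j$, and $m/\sigma(\{x'\})\leq2^{2j-q}$ by \eqref{eq:masses}. So $Z_j$ contributes $O(2^{q+j}\eta_q^2)$. The sum over $j<q$ is $O(4^q\eta_q^2)=O(\eta^2)$. \qed

\subsection{Completing the proof of Lemma~\ref{lma:Baire}}
Let $A=16C_0$, with $C_0$ from Lemma~\ref{lma:cert}. First choose
\[
\theta<\min\Bigl\{\frac1{2M},\frac1{8A^2M^2}\Bigr\}
\]
so small that the term $O(M\theta)$ in that lemma is below $1/32$. Then choose $\eta$ so small that $\norm{J\Phi-e}\leq\frac14$ and $\norm{v-e}\leq\frac14$, and that $\sigma$ lies in a prescribed neighbourhood of $\frac1k\sum\delta_{a_i}$. We now have $2\log_+(A/\tau)\leq\Gamma2^q$, with $\Gamma>0$ independent of $q$, $\Lambda$ and the masses. Set
\[
s_\ell=2^\ell\rho(\Gamma2^\ell)^{-2},\qquad\kappa_\ell=\theta\max\bigl\{2^{-\ell},\min\{1,s_\ell\}\bigr\}.
\]
Since $\rho$ is non-decreasing and $\int\rho^{-2}=\infty$, we have $\sum s_\ell=\infty$, and so $\sum\kappa_\ell=\infty$. Let $\Lambda$ be the first index for which $\kappa_*=1-\sum_{\ell<\Lambda}\kappa_\ell\leq2/M$. Then \eqref{eq:masses} holds.

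If $q<\Lambda$ and $s_q\geq2^{-q}$, every atom $x\in Z_q$ has mass $m\leq\theta\rho(\Gamma2^q)^{-2}$. Lemma~\ref{lma:atom} then gives
\[
S_\sigma(x)^2\geq\frac1{8A^2\theta}>M^2.
\]
The remaining atoms have total mass at most $\kappa_*+\theta\sum_\ell2^{-\ell}<3/M$. Hence $\sigma\in\calP_M$, and $\calP_M$ is dense. This proves Lemma~\ref{lma:Baire}, and with it Theorem~\ref{thm:sharp}(ii). \qed

\end{document}
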